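# A short proof of the classification of torsion classes of gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Demonet classified the torsion classes of an arbitrary gentle algebra by parametrised maximal non-crossing sets of infinite strings. We give a short proof of their theorem, over any field and without assuming that the algebra is finite-dimensional. To a torsion pair we attach the infinite strings whose top substrings are torsion and whose bottom substrings are torsion-free. The key observation is that a finite string with this property can be prolonged, one letter at a time, to an infinite one. The same proof classifies the torsion classes of every string algebra.

## 1. Introduction

### Previous results

The functorially finite torsion classes of a finite-dimensional gentle algebra correspond to maximal non-kissing collections of walks, by Palu, Pilaud and Plamondon [PPP] and Brüstle, Douville, Mousavand, Thomas and Yıldırım [BDMTY]. Chan and Demonet [CD, Theorems 1.1 and 6.1] classified all torsion classes of all gentle algebras. Their result is Theorem A below.

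Their proof is the only one I know. It uses more than thirty lemmas and propositions. It first classifies combinatorial "torsion sets", by prolonging strings while detecting and repairing crossings and self-crossings. It then passes to modules, using explicit exact sequences, a classification of bricks, and the join-irreducible torsion classes.

For finite-dimensional algebras in general, Angeleri Hügel, Laking and Sentieri [ALS] parametrise torsion classes by maximal rigid sets of indecomposable pure-injective complexes. That result does not describe these sets in terms of strings, and we do not use it.

### What is new

We write down the inverse of the Chan–Demonet map, using both halves of a torsion pair $(\mathcal T,\mathcal F)$:

$$S_{\mathcal T}=\{\gamma:\ \operatorname{top}\gamma\subseteq\mathcal T,\ \operatorname{bot}\gamma\subseteq\mathcal F\}.$$

Such strings cannot cross themselves or each other, because $\mathcal T\cap\mathcal F=0$. So no crossing ever has to be repaired. One short extension argument (Lemma 3) shows that there are enough of these strings.

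The proof of Theorem A is Section 3: four short lemmas and a direct check that two maps are mutually inverse. It needs no torsion sets, no bricks and no lattice theory. Its inputs are two classical facts, both also used in [CD]:

- the Butler–Ringel list of indecomposable modules;
- the criterion for a nonzero map between string and band modules, which we reprove over an arbitrary field in the appendix.

No result of [CD] is used. Section 4 extends the theorem to all string algebras; I have not found this extension in the literature.

The language of top and bottom substrings comes from the theory of non-kissing complexes [M, PPP]. So does the idea of growing a walk letter by letter from a set of strings, which is used there, for finite complexes, to pass from biclosed sets to facets.

## 2. The statement

### Strings

A *gentle quiver* is a finite quiver $Q$ with a set $R$ of paths of length two, subject to the following conditions.

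- Each vertex has at most two incoming and at most two outgoing arrows.
- For each arrow $q$, at most one length-two path $qr$ lies in $R$, and at most one lies outside $R$. The same holds for length-two paths $rq$.

Form the *blossoming* of $(Q,R)$: add arrows, each joining a vertex of $Q$ to its own new vertex, until every vertex of $Q$ has exactly two incoming and two outgoing arrows. Add relations involving the new arrows so that the result is gentle.

A *letter* is an arrow $q$ of the blossoming or its formal inverse $q^-$. A *walk* is either a vertex of $Q$ (a trivial walk) or a nonempty sequence of composable letters, indexed by an interval of $\mathbb Z$ and taken up to shift. We require that no two consecutive letters cancel, form a relation, or form the inverse of a relation. A *string* is a walk up to inversion. A walk or string is

- *confined* if it is finite and all its vertices lie in $Q$;
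- *long* if on each side it either continues forever or stops at a new vertex;
- a *band* if it is two-sided infinite, periodic, and contains both an arrow and an inverse arrow.

Long strings are called "infinite" in [CD], although they may have finitely many letters. Bands are long. We fix an orientation of each band.

A nontrivial walk $w$ ending at a vertex of $Q$ has exactly two one-letter continuations: $wq$ by an arrow, and $wr^-$ by an inverse arrow. Each confined string $u$ therefore determines two strings

$$\hat u=p^-uq,\qquad \check u=p'ur^-\qquad(p,q,p',r\text{ arrows}).$$

For trivial $u$, these consist of the two outgoing arrows and the two incoming arrows, respectively. For any walk or string $w$, put

$$\operatorname{top}w=\{u:\hat u\text{ is a substring of }w\},\qquad \operatorname{bot}w=\{u:\check u\text{ is a substring of }w\}.$$

For a set $S$ of strings, $\operatorname{top}S$ and $\operatorname{bot}S$ denote the unions over its members. For confined $u$, put

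$$\operatorname{Fac}u=\operatorname{top}\hat u,\qquad \operatorname{Sub}u=\operatorname{bot}\check u.$$

Each of these two sets consists of $u$ and some shorter strings. We have

$$u\in\operatorname{top}w\ \Rightarrow\ \operatorname{Fac}u\subseteq\operatorname{top}w,\qquad u\in\operatorname{bot}w\ \Rightarrow\ \operatorname{Sub}u\subseteq\operatorname{bot}w,\tag{1}$$

$$\operatorname{top}\check u\subseteq\operatorname{Fac}u\setminus\{u\},\qquad \operatorname{bot}\hat u\subseteq\operatorname{Sub}u\setminus\{u\}.\tag{2}$$

Here (1) is transitivity of the substring relation. For (2), a string $\hat v$ begins with an inverse arrow and ends with an arrow, so any occurrence of it in $\check u$ lies inside $u$. The other inclusion is symmetric.

There is a *positive crossing from $\gamma$ to $\delta$* if $\operatorname{top}\gamma\cap\operatorname{bot}\delta\neq\emptyset$. So a set $S$ of strings is *non-crossing* if

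$$\operatorname{top}S\cap\operatorname{bot}S=\emptyset.$$

### Modules

Let $k$ be a field, and let $\Lambda$ be the completion of $kQ/\langle R\rangle$ at the arrow ideal. All modules are finite-dimensional. Thus they are the finite-dimensional nilpotent representations of $(Q,R)$.

A confined string $u$ is spelled by a line-shaped quiver $\Gamma$ whose vertices and arrows are labelled by those of $Q$. Put $k$ at each vertex of $\Gamma$ and the identity on each arrow. The *string module* is the direct sum of these spaces, where an arrow of $Q$ acts through the arrows of $\Gamma$ that it labels. **We denote this module by $u$ as well.**

Similarly, a minimal period of a band $\gamma$ is spelled by a cycle-shaped quiver $\Gamma$. Given a $k[t,t^{-1}]$-module $M$, put $M$ at each vertex. Put the identity on all arrows but one, and $t^{\pm1}$ on that one, so that going once around the cycle gives $t$. This defines the *band module* $X_M(\gamma)$. The construction is exact in $M$.

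**Fact I** (Butler–Ringel [BR]). *Every indecomposable module is isomorphic to a string module, or to $X_M(\gamma)$ with $\gamma$ a band and $M$ indecomposable.*

If $\Lambda$ is infinite-dimensional, one applies [BR] to its quotients by powers of the arrow ideal. These are finite-dimensional string algebras.

Let $B$ be a set of representatives of the simple $k[t,t^{-1}]$-modules. An *atom* is a string module $u$ or a *band atom* $X_M(\gamma)$ with $M\in B$. Put

$$\operatorname{Fac}X_M(\gamma)=\operatorname{top}\gamma,\qquad \operatorname{Sub}X_M(\gamma)=\operatorname{bot}\gamma.$$

**Fact II** (Crawley-Boevey [CB], Krause [K]; see the appendix). *For atoms $Y$ and $Z$, we have $\operatorname{Hom}(Y,Z)\ne0$ if and only if $\operatorname{Fac}Y\cap\operatorname{Sub}Z\neq\emptyset$, or $Y$ and $Z$ are the same band atom.*

A *torsion class* is a class $\mathcal T$ of modules containing $0$ and closed under quotients and extensions. Its torsion-free class is $\mathcal F=\{X:\operatorname{Hom}(\mathcal T,X)=0\}$. We recall two standard properties. First, $\mathcal T=\{X:\operatorname{Hom}(X,\mathcal F)=0\}$. Second, if $\mathcal T$ is generated by a set $\mathcal G$, then $\mathcal F=\{X:\operatorname{Hom}(\mathcal G,X)=0\}$. The torsion classes form a complete lattice $\operatorname{tors}\Lambda$ under inclusion.

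### The theorem

Let $\mathrm{NC}$ be the set of pairs $(S,\lambda)$, where $S$ is a maximal non-crossing set of long strings and $\lambda$ assigns a subset $\lambda(\gamma)\subseteq B$ to each band $\gamma\in S$. Write $(S',\lambda')\le(S,\lambda)$ if

$$\operatorname{top}S'\cap\operatorname{bot}S=\emptyset\quad\text{and}\quad\lambda'(\gamma)\subseteq\lambda(\gamma)\text{ for all bands }\gamma\in S'\cap S.$$

The first condition says that there is no positive crossing from $S'$ to $S$.

Let $\Phi(S,\lambda)$ be the torsion class generated by

$$\operatorname{top}S\ \cup\ \{X_M(\gamma):\gamma\in S\text{ a band},\ M\in\lambda(\gamma)\}.$$

This is the map of [CD, Theorem 6.1], where $\operatorname{top}S$ is written $\mathsf{Fac}\,S$.

**Theorem A.** *The relation $\le$ is a partial order, and $\Phi:\mathrm{NC}\to\operatorname{tors}\Lambda$ is an isomorphism of complete lattices. Its inverse is $\Psi(\mathcal T)=(S_{\mathcal T},\lambda_{\mathcal T})$, where*

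$$S_{\mathcal T}=\{\gamma\text{ long}:\operatorname{top}\gamma\subseteq\mathcal T,\ \operatorname{bot}\gamma\subseteq\mathcal F\},\qquad \lambda_{\mathcal T}(\gamma)=\{M\in B:X_M(\gamma)\in\mathcal T\}.$$

## 3. The proof

In Lemmas 1–4 we fix a torsion class $\mathcal T$ with torsion-free class $\mathcal F$. "Dually" refers to the symmetry that reverses maps, exchanges arrows with inverse arrows, and exchanges

$$\mathcal T\leftrightarrow\mathcal F,\qquad \operatorname{top}\leftrightarrow\operatorname{bot},\qquad \operatorname{Fac}\leftrightarrow\operatorname{Sub},\qquad \hat u\leftrightarrow\check u.$$

In each case the dual statement has the same proof.

**Lemma 1.** *A module not in $\mathcal T$ has a nonzero map to an atom in $\mathcal F$. Dually, a module not in $\mathcal F$ receives a nonzero map from an atom in $\mathcal T$.*

*Proof.* The module has a nonzero map to an indecomposable $Y\in\mathcal F$. If $Y$ is a string module we are done. Otherwise, by Fact I, $Y\cong X_N(\gamma)$ with $N=k[t,t^{-1}]/(f^n)$ and $f$ irreducible. Then $Y$ is filtered by copies of the atom $X_M(\gamma)$, where $M=k[t,t^{-1}]/(f)$. So our module has a nonzero map to this atom. The atom is a submodule of $Y$, so it lies in $\mathcal F$. ∎

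**Lemma 2.** *Let $Z$ be an atom.*

*(a) If $Z\in\mathcal T$, then $\operatorname{Fac}Z\subseteq\mathcal T$. Dually, if $Z\in\mathcal F$, then $\operatorname{Sub}Z\subseteq\mathcal F$.*

*(b) If $Z\notin\mathcal T$, then $\operatorname{Fac}Z$ meets $\mathcal F$, or $Z$ is a band atom in $\mathcal F$. Dually, if $Z\notin\mathcal F$, then $\operatorname{Sub}Z$ meets $\mathcal T$, or $Z$ is a band atom in $\mathcal T$.*

*Proof.* (a) Suppose that $u\in\operatorname{Fac}Z$ is not in $\mathcal T$. By Lemma 1 and Fact II, there is an atom $Y\in\mathcal F$ such that $\operatorname{Sub}Y$ meets $\operatorname{Fac}u$. By (1), $\operatorname{Fac}u\subseteq\operatorname{Fac}Z$. So $\operatorname{Hom}(Z,Y)\ne0$ by Fact II, and $Z\notin\mathcal T$.

(b) By Lemma 1, $\operatorname{Hom}(Z,Y)\neq0$ for some atom $Y\in\mathcal F$. By Fact II, either $Z=Y$ is a band atom, or $\operatorname{Fac}Z$ meets $\operatorname{Sub}Y$. The latter set lies in $\mathcal F$ by (a). ∎

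Call a walk $w$ *compatible* if $\operatorname{top}w\subseteq\mathcal T$ and $\operatorname{bot}w\subseteq\mathcal F$. Thus $S_{\mathcal T}$ is the set of compatible long strings.

**Lemma 3 (extension).** *Every nontrivial finite compatible walk is a subwalk of a compatible long walk.*

*Proof.* Let $w$ be such a walk, and suppose that it ends at a vertex of $Q$. We claim that one of its continuations $wq$ and $wr^-$ is compatible. Suppose that neither is.

Since $\operatorname{bot}(wq)=\operatorname{bot}w$, some element of $\operatorname{top}(wq)$ is not in $\mathcal T$. By Lemma 2(b) and (1), $\operatorname{top}(wq)$ contains a string $u\in\mathcal F$. As $u\notin\operatorname{top}w$, the occurrence of $\hat u$ uses the last letter $q$. Hence, for some arrow $p$,

$$w\text{ ends with }p^-u,\qquad u\in\mathcal F.$$

Dually, the failure of $wr^-$ shows that, for some arrow $p'$,

$$w\text{ ends with }p'v,\qquad v\in\mathcal T.$$

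The suffixes $u$ and $v$ have different lengths, since one is preceded by an inverse arrow and the other by an arrow. Now apply Lemma 2(a).

- If $v$ is shorter, then $u$ ends with $p'v$. So $v\in\operatorname{Sub}u\subseteq\mathcal F$.
- If $u$ is shorter, then $v$ ends with $p^-u$. So $u\in\operatorname{Fac}v\subseteq\mathcal T$.

Both cases contradict $\mathcal T\cap\mathcal F=0$, which proves the claim.

By inverting $w$, the claim also applies at its left end. Prolong $w$ alternately at its two ends, stopping at an end only when it reaches a new vertex. The union of the resulting walks is long. It is compatible because compatibility is a condition on finite subwalks. ∎

**Lemma 4.** *For every walk $w$,*

$$\operatorname{top}w\subseteq\mathcal T\iff\operatorname{top}w\cap\operatorname{bot}S_{\mathcal T}=\emptyset,$$

*and dually*

$$\operatorname{bot}w\subseteq\mathcal F\iff\operatorname{bot}w\cap\operatorname{top}S_{\mathcal T}=\emptyset.$$

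*Proof.* The forward implication holds because $\operatorname{bot}S_{\mathcal T}\subseteq\mathcal F$.

Conversely, suppose that $\operatorname{top}w\not\subseteq\mathcal T$, and let $u$ be a shortest element of $\operatorname{top}w$ outside $\mathcal T$. By (1), $\operatorname{Fac}u\setminus\{u\}\subseteq\mathcal T$. So Lemma 2(b) forces $u\in\mathcal F$. Then $\check u$ is compatible, since (2) and Lemma 2(a) give

$$\operatorname{top}\check u\subseteq\operatorname{Fac}u\setminus\{u\}\subseteq\mathcal T,\qquad \operatorname{bot}\check u=\operatorname{Sub}u\subseteq\mathcal F.$$

By Lemma 3, $\check u$ is a substring of a member of $S_{\mathcal T}$. That is, $u\in\operatorname{bot}S_{\mathcal T}$. ∎

### Proof of Theorem A

**Step 1: $\Psi(\mathcal T)\in\mathrm{NC}$.** The set $S_{\mathcal T}$ is non-crossing because $\mathcal T\cap\mathcal F=0$. A long string with no positive crossing to or from $S_{\mathcal T}$ is compatible by Lemma 4, so it belongs to $S_{\mathcal T}$. Hence $S_{\mathcal T}$ is maximal.

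**Step 2: $\Psi\Phi=\mathrm{id}$.** Let $\mathcal T=\Phi(S,\lambda)$. Let $Z$ be either a string in $\operatorname{bot}S$, or a band atom $X_M(\gamma)$ with $\gamma\in S$ and $M\notin\lambda(\gamma)$.

By (1), $\operatorname{Sub}Z\subseteq\operatorname{bot}S$, and each defining generator $Y$ of $\mathcal T$ has $\operatorname{Fac}Y\subseteq\operatorname{top}S$. These two sets are disjoint, and $Z$ is not one of the band generators. So $\operatorname{Hom}(Y,Z)=0$ for all generators $Y$ by Fact II. Thus $Z\in\mathcal F$.

Taking for $Z$ the strings in $\operatorname{bot}S$ gives $S\subseteq S_{\mathcal T}$, and equality follows from the maximality of $S$. Taking for $Z$ the band atoms gives $\lambda_{\mathcal T}=\lambda$.

**Step 3: $\Phi\Psi=\mathrm{id}$.** Let $\mathcal T_0=\Phi\Psi(\mathcal T)$, with torsion-free class $\mathcal F_0$. Clearly $\mathcal T_0\subseteq\mathcal T$. Suppose that the inclusion is strict. By Lemma 1, some module in $\mathcal T$ has a nonzero map to an atom $Z\in\mathcal F_0$. In particular $Z\notin\mathcal F$.

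By Lemma 2(a), $\operatorname{Sub}Z\subseteq\mathcal F_0$. So $\operatorname{Sub}Z$ is disjoint from $\operatorname{top}S_{\mathcal T}\subseteq\mathcal T_0$. Since $\operatorname{Sub}Z$ has the form $\operatorname{bot}w$, Lemma 4 gives $\operatorname{Sub}Z\subseteq\mathcal F$.

By Lemma 2(b), $Z$ is therefore a band atom $X_M(\gamma)\in\mathcal T$. We have just seen that $\operatorname{bot}\gamma\subseteq\mathcal F$, and $\operatorname{top}\gamma\subseteq\mathcal T$ by Lemma 2(a). So $\gamma\in S_{\mathcal T}$ and $M\in\lambda_{\mathcal T}(\gamma)$. Thus $Z$ is a generator of $\mathcal T_0$, contradicting $Z\in\mathcal F_0$.

**Step 4: the order.** Let $(S,\lambda)=\Psi(\mathcal T)$ and $(S',\lambda')=\Psi(\mathcal T')$.

If $\mathcal T'\subseteq\mathcal T$, then $\operatorname{top}S'\subseteq\mathcal T$ is disjoint from $\operatorname{bot}S\subseteq\mathcal F$, and $\lambda'(\gamma)\subseteq\lambda(\gamma)$ on common bands. So $(S',\lambda')\le(S,\lambda)$.

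Conversely, suppose that $(S',\lambda')\le(S,\lambda)$. Then $\operatorname{top}S'\subseteq\mathcal T$ by Lemma 4. Suppose that some $X_M(\gamma)$ with $\gamma\in S'$ and $M\in\lambda'(\gamma)$ is not in $\mathcal T$. Since $\operatorname{top}\gamma\subseteq\mathcal T$, it lies in $\mathcal F$ by Lemma 2(b). Then $\operatorname{bot}\gamma\subseteq\mathcal F$ by Lemma 2(a), so $\gamma\in S$. But now $M\in\lambda'(\gamma)\subseteq\lambda(\gamma)$, which means $X_M(\gamma)\in\mathcal T$, a contradiction. So $\mathcal T$ contains all generators of $\Phi(S',\lambda')=\mathcal T'$.

Thus $\Phi$ is a bijection under which $\le$ corresponds to inclusion. Hence $\le$ is a partial order, and $\Phi$ is an order isomorphism onto a complete lattice. It therefore preserves all joins and meets. ∎

## 4. Extension to string algebras

Let $A=\Lambda/I$, where $I$ is generated by paths of length at least two.

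Every string algebra on a finite quiver, completed at its arrow ideal, has this form. Indeed, at each vertex the nonzero paths of length two give a partial matching between incoming and outgoing arrows. Add blossoming arrows and complete it to a perfect matching. Let $R$ consist of the length-two paths of $Q$ whose arrows are not matched to each other. Then $(Q,R)$ is gentle, and the paths in $R$ vanish in the string algebra.

We use the following terms.

- An *$A$-walk* is a walk in $Q$ in which no path of $I$ occurs, in either direction.
- The *interior* of a walk with at least two letters is obtained by deleting its first and last letters, where these exist. The walk is *admissible* if its interior is an $A$-walk.
- A walk is *$A$-long* if it is admissible and has no admissible one-letter continuation at either end.

For $I=0$, the $A$-long walks are exactly the long walks.

**Theorem B.** *Theorem A holds for $A$, with "$A$-long" in place of "long".*

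*Proof.* A path annihilates a string or band module exactly when it does not occur in the string. So Facts I and II hold for $A$-modules, using only the confined strings and bands that are $A$-walks. Lemmas 1 and 2 follow as before.

If $w$ is admissible, then $\operatorname{top}w$ and $\operatorname{bot}w$ consist of $A$-walks. If $u$ is a confined $A$-walk, then $\hat u$ and $\check u$ are admissible. A band is $A$-long exactly when it is an $A$-walk.

In Lemma 3, take $w$ admissible. The continuations $wq$ and $wr^-$ have the same interior, so both are admissible or neither is. If both are, the same argument shows that one is compatible. Stop at an end when it has no admissible continuation. Prolonging the other end cannot create one, because it only enlarges the interior. So the process yields a compatible $A$-long walk.

Lemma 4, for admissible $w$, and Steps 1–4 now apply unchanged. ∎

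## Appendix: proof of Fact II

This is the classical argument of [CB, K], written out to show that it needs no assumption on $k$.

Let $Y$ and $Z$ be given by labelled quivers $\Gamma$ and $\Delta$, with spaces $V_i$, $W_j$ and invertible maps $V_\alpha$, $W_\beta$. In each of these quivers, distinct arrows with the same source, or with the same target, have distinct labels.

Let $P$ be the quiver whose vertices $(i,j)$ and arrows $(\alpha,\beta)$ are the pairs with equal labels. Its projections to $\Gamma$ and $\Delta$ are injective on the arrows at each vertex. So each connected component of $P$ is a line, possibly a single vertex, or a cycle.

A $Q_0$-graded linear map $f:Y\to Z$ is a family of maps $f_{ij}:V_i\to W_j$ indexed by the vertices of $P$. Comparing components shows that $f$ commutes with the arrows of $Q$ exactly when the following hold.

1. For every arrow $(\alpha,\beta):(i,j)\to(i',j')$ of $P$, we have $f_{i'j'}V_\alpha=W_\beta f_{ij}$.
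2. We have $f_{ij}=0$ whenever some arrow of $\Gamma$ ending at $i$, or some arrow of $\Delta$ starting at $j$, has no lift to $P$ at $(i,j)$.

Call a component *free* if condition 2 applies at none of its vertices. Since the maps $V_\alpha$ and $W_\beta$ are invertible, a homomorphism vanishes on every component that is not free. So $\operatorname{Hom}(Y,Z)\neq0$ exactly when condition 1 has a nonzero solution on some free component.

*Lines.* A line component is a pair of occurrences of a confined string $u$, in the strings of $Y$ and of $Z$, that cannot be prolonged simultaneously. It is free exactly when the adjoining arrows of $\Gamma$ point away from $u$ and the adjoining arrows of $\Delta$ point towards $u$. Conversely, two occurrences with these orientations cannot be prolonged simultaneously. Hence a free line exists if and only if $\operatorname{Fac}Y\cap\operatorname{Sub}Z\ne\emptyset$. On a line, condition 1 always has a nonzero solution, since one $f_{ij}$ can be chosen arbitrarily.

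*Cycles.* A cycle component exists only if $Y=X_M(\gamma)$ and $Z=X_N(\gamma)$ for the same band $\gamma$, so that $\Gamma=\Delta$. Such a component identifies $\gamma$ with a shift of itself or of its inverse. The second case is impossible: the centre of the reflection would give a letter $x=x^-$ or a subwalk $xx^-$. A shift preserving $\gamma$ is a multiple of its minimal period. So the only cycle component is the diagonal, and it is free. The solutions of condition 1 on it form $\operatorname{Hom}_{k[t,t^{-1}]}(M,N)$. For $M,N\in B$, this space is nonzero exactly when $M=N$. ∎

## References

[ALS] L. Angeleri Hügel, R. Laking, F. Sentieri, *Torsion pairs via the Ziegler spectrum*, arXiv:2403.00475.

[BDMTY] T. Brüstle, G. Douville, K. Mousavand, H. Thomas, E. Yıldırım, *On the combinatorics of gentle algebras*, Canad. J. Math. 72 (2020).

[BR] M. C. R. Butler, C. M. Ringel, *Auslander–Reiten sequences with few middle terms and applications to string algebras*, Comm. Algebra 15 (1987), 145–179.

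[CB] W. Crawley-Boevey, *Maps between representations of zero-relation algebras*, J. Algebra 126 (1989), 259–263.

[CD] A. Chan, L. Demonet, *Classifying torsion classes of gentle algebras*, arXiv:2009.10266.

[K] H. Krause, *Maps between tree and band modules*, J. Algebra 137 (1991), 186–194.

[M] T. McConville, *Lattice structure of Grid-Tamari orders*, J. Combin. Theory Ser. A 148 (2017), 27–56.

[PPP] Y. Palu, V. Pilaud, P.-G. Plamondon, *Non-kissing complexes and tau-tilting for gentle algebras*, Mem. Amer. Math. Soc. 274 (2021); arXiv:1707.07574.
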